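\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\title{Classification of birational Yang--Baxter maps\\
       on $\mathbb C\mathbb P^1\times\mathbb C\mathbb P^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\ep{\epsilon}
\def\l{\lambda}
\def\k{\varkappa}
\def\I{{\rm I}}
\def\II{{\rm II}}
\def\III{{\rm III}}
\def\IV{{\rm IV}}
\def\V{{\rm V}}
\def\Complex{\mathbb C}
\def\CP{\mathbb C\mathbb P}
\def\PGL{{\rm PGL}_2}
\def\id{{\rm id}}
\def\itbf{\itshape\bfseries}
\newcommand{\cT}{{\cal T}}
\newcommand{\ve}{{\bf e}}
\newcommand{\vf}{{\bf f}}
\newcommand{\vh}{{\bf h}}
\newcommand{\vw}{{\bf w}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
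\maketitle

\begin{abstract}
All birational Yang--Baxter maps on $\CP^1\times\CP^1$, constant or depending
rationally on parameters, are classified up to conjugation by M\"obius
transformations. Neither quadrirationality nor reversibility is assumed. Such a
map $(x,y)\mapsto(u,v)$ turns out to be quadrirational as soon as $u$ depends on
$x$ and $v$ depends on $y$. The solutions of subclass [2:2] are exactly the
twists of the five Adler--Bobenko--Suris maps by commuting symmetries, subclass
[1:2] contains no solutions, and the remaining solutions form a short explicit
list. We also prove that six maps of subclass [2:2] are 3D consistent only if
their singularities match.
\end{abstract}

\paragraph{Keywords:} Yang--Baxter map, set-theoretical solution, birational
map, quadrirational map, 3D consistency, classification

\section{Introduction}\label{s:intro}

This paper determines the birational maps of $\CP^1\times\CP^1$ which solve the
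set-theoretical Yang--Baxter equation \cite{D,E}
\begin{equation}\label{YBE}
 R_{23}\circ R_{13}\circ R_{12}=R_{12}\circ R_{13}\circ R_{23}\,.
\end{equation}
Let $\Lambda$ be an irreducible complex algebraic variety, possibly a point. A
{\itbf birational Yang--Baxter map} is a family $R(\l,\mu):(x,y)\mapsto(u,v)$,
rational in $\l,\mu\in\Lambda$ and birational in $(x,y)$ for generic $\l,\mu$,
such that (\ref{YBE}) holds when $R_{ij}$ is $R(\l_i,\l_j)$ acting on the
factors $i,j$ of $(\CP^1)^3$. The equation is preserved by the conjugation
\[
 R(\l,\mu)\ \longmapsto\
 (\phi_\l\times\phi_\mu)^{-1}\circ R(\l,\mu)\circ(\phi_\l\times\phi_\mu),
\]
where $\phi_\l\in\PGL$ is rational in $\l$. Maps so related, possibly after
passing to a finite covering of $\Lambda$, are called {\itbf equivalent}. The
equation is also preserved by passing to the {\itbf mirror image}, which is
obtained by the exchange $x\leftrightarrow y$, $u\leftrightarrow v$,
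$\l\leftrightarrow\mu$.

A birational map is {\itbf quadrirational} if $\deg_xu=\deg_yv=1$. It then
belongs to the subclass $[\d:\d']$, where $\d=\deg_yu$ and $\d'=\deg_xv$. Adler,
Bobenko and Suris \cite[Theorems 1 and 2]{ABS} proved that independent M\"obius
transformations of $x,y,u,v$ bring any quadrirational map of subclass [2:2] to
one of the forms
\begin{align}
\tag{$F_\I$}
  u&=\a yP,& v&=\b xP,&
  P&=\frac{(1-\b)x+\b-\a+(\a-1)y}{\b(1-\a)x+(\a-\b)xy+\a(\b-1)y},\\
\tag{$F_\II$}
  u&=yP/\a,& v&=xP/\b,& P&=\frac{\a x-\b y+\b-\a}{x-y},\\
\tag{$F_\III$}
  u&=yP/\a,& v&=xP/\b,& P&=\frac{\a x-\b y}{x-y},\\
\tag{$F_\IV$}
  u&=yP,& v&=xP,& P&=1+\frac{\b-\a}{x-y},\\
\tag{$F_\V$}
  u&=y+P,& v&=x+P,& P&=\frac{\a-\b}{x-y},
\end{align}
with $\a\ne\b$, and that each family $F_\cT(\a,\b)$ satisfies (\ref{YBE}).

Independent M\"obius transformations destroy the Yang--Baxter property, so this
is not yet a classification of Yang--Baxter maps. Veselov \cite{V} pointed this
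out and asked for a classification of the quadrirational solutions up to
conjugation. He regarded the problem without quadrirationality as hopelessly
difficult even for $\CP^1$. Papageorgiou, Suris, Tongas and Veselov \cite{PSTV}
studied reversible solutions of subclass [2:2] and added five families, the
$H$-list, obtained from the maps $F_\cT$ by means of involutive symmetries.
Further, non-involutive solutions of the same subclass have been found since.
They are collected by Kassotakis, Kouloukas and Nieszporski \cite{KKN}, who state
the completion of the quadrirational classification as an open problem.

We solve the problem for all birational maps. Most of the answer is described by
one construction. Suppose that a group $G$ acts by M\"obius transformations on
each of the lines labelled by $\l\in\Lambda$, and that the diagonal action
commutes with $R(\l,\mu)$. Let $\l\mapsto s_\l\in G$ be a rational map whose
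values commute with each other. The {\itbf twist} of $R$ by $s$ is
\begin{equation}\label{twist}
 R^s(\l,\mu)=(\id\times s_\l^{-1})\circ R(\l,\mu)\circ(s_\mu\times\id).
\end{equation}
This is a set-theoretical form of Reshetikhin's twist \cite{Re}; for constant $s$
it is used in \cite{PSTV,KKN}. The maps to be twisted are shown in
Table~\ref{tab:seeds}. Here and below $\a,\k,p,q,\ve,\vf,\vh$ are rational
functions on $\Lambda$, with the argument written as a subscript.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|l|}
\hline
 \text{map} & \text{images of $x$ under the elements of $G$}\\
\hline
 F_\I(\a_\l,\a_\mu)   & x,\ \ \a/x,\ \ (x-\a)/(x-1),\ \ \a(x-1)/(x-\a)\\
 F_\II(\a_\l,\a_\mu)  & x,\ \ 1-x\\
 F_\III(\a_\l,\a_\mu) & tx,\ \ t/(\a x)\\
 F_\IV(\a_\l,\a_\mu)  & x\\
 F_\V(\a_\l,\a_\mu)   & \pm x+t\\
 Q:\ \ (\k_\mu x+(1-\k_\mu)y,\ y) & tx+t'\\
 C^\pm:\ \ (\pm y^2/x,\ y)        & tx,\ \ t/x\\
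 \Pi:\ \ (y,\ x)                  & \text{all M\"obius transformations}\\
\hline
\end{array}
\]
\caption{Basic maps and their symmetry groups. The function $\a$ is nonconstant,
$\k\not\equiv0$, and on the line labelled by $\nu$ one takes $\a=\a_\nu$.}
\label{tab:seeds}
\end{table}

\begin{theorem}\label{Th main}
Any birational Yang--Baxter map on $\CP^1\times\CP^1$, or its mirror image, is
equivalent to a twist (\ref{twist}) of a map from Table~\ref{tab:seeds}, or to
one of the maps
\begin{gather}
\label{K}\tag{$K$}
 u=\frac{(p_\l-p_\mu)xy+(p_\mu-q_\l)y+q_\l-q_\mu}{p_\l-q_\mu}\,,\qquad
 v=\frac{xy}{u}\,,\\
\label{K0}\tag{$K_0$}
 u=1+\k_\mu y(x-1),\qquad v=\frac{xy}{u}\,,\\
\label{A}\tag{$A$}
 \vf_\mu x+\ve_\l y+\vh_\l=\ve_\mu u+\vf_\l v+\vh_\mu\,,\\
\label{Dec}\tag{$D$}
 u=f_{\l\mu}[x],\qquad v=g_{\l\mu}[y].
\end{gather}
Here $p_\l\not\equiv q_\mu$ and $\k\not\equiv0$. In (\ref{A}) the vectors
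$\ve_\l,\vf_\l\in\Complex^2$ are linearly independent, $\vh_\l\in\Complex^2$, and
either $\vh=0$ or $\ve-\vf$ is constant. In (\ref{Dec}), for each $\l$ all the
M\"obius transformations $f_{\l\mu}$, $g_{\nu\l}$ commute with each other.
Conversely, all these maps satisfy (\ref{YBE}).
\end{theorem}

In particular, there are no Yang--Baxter maps of subclass [1:2], and the
non-quadrirational ones have $u_x\equiv0$ or $v_y\equiv0$. Without parameters the
list becomes very short.

\begin{theorem}\label{Th const}
Up to conjugation by a M\"obius transformation, the birational solutions of
(\ref{YBE}) on $\CP^1\times\CP^1$ without parameters are the flip $(y,x)$, the
maps $(f[x],g[y])$ with commuting $f,g\in\PGL$, the maps (\ref{K0}) with constant
$\k\ne0$, and the following maps together with their mirror images:
\begin{align*}
 &(ax+(1-ad)y,\ dy),\quad ad\ne0,1; && (\pm\g y^2/x,\ \g y),\quad \g\ne0;\\
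 &(a(x-1)+(1-a)y,\ y+1),\quad a\ne0,1; && (\pm xy^2,\ 1/y).
\end{align*}
The only equivalences among them are $\g\leftrightarrow1/\g$ and simultaneous
conjugation of $f$ and $g$.
\end{theorem}

Thus the flip is the only constant solution that is not quadrirational. Our last
result concerns a cube whose six faces carry different maps.

\begin{theorem}\label{Th cube}
Six quadrirational maps of subclass [2:2], attached to the faces of a cube, are
3D consistent if and only if their singularities match in the sense of
Definition~\ref{def match}.
\end{theorem}

Sufficiency is \cite[Theorem 19]{ABS}. Necessity is used in \cite{PSTV} with a
reference to that theorem, which does not contain it; we prove it here.

The point of Theorem~\ref{Th main} is that the list is complete, and most of its
entries are known. The maps $Q$ and $C^+$ are the Alexander and core quandles
\cite{J}. The map (\ref{K0}) with $\k=1$ is equivalent to the example at the end
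of \cite{ABS}. For linear solutions see \cite{Hi,BIKP}, and for the twists of
$F_\III$ and $F_\V$ see Sect.~\ref{s:22}.

After some preparations in Sect.~\ref{s:prel}, we show in Sect.~\ref{s:4rat} that
the Yang--Baxter equation forces quadrirationality unless $u_x\equiv0$ or
$v_y\equiv0$. Theorem~\ref{Th cube} is proved in Sect.~\ref{s:sing}.
Sect.~\ref{s:22}--\ref{s:deg} treat the possible degrees one by one, and
Sect.~\ref{s:end} collects the results. Affine maps are left to
Appendix~\ref{a:aff}.

\section{Components of the Yang--Baxter equation}\label{s:prel}

The two sides of (\ref{YBE}) are the chains
\begin{equation}\label{chains}
\begin{aligned}
 &(x,y)\overset{R_{12}}\longmapsto(x_2,y_1),&
 &(x_2,z)\overset{R_{13}}\longmapsto(x_{23},z_1),&
 &(y_1,z_1)\overset{R_{23}}\longmapsto(y_{13},z_{12}),\\
 &(y,z)\overset{R_{23}}\longmapsto(y_3,z_2),&
 &(x,z_2)\overset{R_{13}}\longmapsto(x_3,z_{12}),&
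 &(x_3,y_3)\overset{R_{12}}\longmapsto(x_{23},y_{13}).
\end{aligned}
\end{equation}
The twelve fields sit on the edges of a cube, and the six maps on its faces. For
all objects other than the fields, a subscript $i$ or $ij$ means evaluation at
$\l_i$ or $(\l_i,\l_j)$. Parameters are always generic.

Let $U_{\l\mu}(y)$ be the map $x\mapsto u$. Comparing the two values of $x_{23}$
gives
\begin{equation}\label{E0}
 U_{13}(z)\circ U_{12}(y)=U_{12}(y_3)\circ U_{13}(z_2).
\end{equation}
For a quadrirational map we write $u=M(y)[x]$, $v=L(x)[y]$, where $M$ and $L$ are
$2\times2$ matrices of binary forms of degrees $\d$ and $\d'$, each with coprime
entries. The first and the third components of (\ref{YBE}) are then the Lax
relations of \cite{SV}, understood in $\PGL$:
\begin{align}
\label{E1} M_{13}(z)M_{12}(y)&=M_{12}(y_3)M_{13}(z_2),\\
\label{E3} L_{13}(x)L_{23}(y)&=L_{23}(y_1)L_{13}(x_2).
\end{align}

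Three elementary facts will be used throughout.
\begin{itemize}\setlength{\itemsep}{0pt}
\item If $X_{12}=X_{13}$, then $X_{\l\mu}$ depends on $\l$ only. For a nonzero
function $X$ it is enough that $X_{12}^k=X_{13}^k$ for some $k\ge1$, since the
ratio is constant and equals $1$ for $\l_2=\l_3$.
\item A {\it cocycle}, i.e.\ a solution of $X_{13}=X_{12}X_{23}$ with values in
an algebraic group, has the form $X_{\l\mu}=g_\l^{-1}g_\mu$. To see this, fix
$\l_1$.
\item If one component of a birational map depends on a single variable, then it
is M\"obius in that variable, and the other component is M\"obius in the other
variable. Indeed, the degree of the map is the product of these two degrees.
\end{itemize}

\begin{lemma}\label{lemma twist}
A twist of a Yang--Baxter map is a Yang--Baxter map.
\end{lemma}
\begin{proof}
Let $s_i^{(j)}$ be $s_{\l_i}$ acting on the $j$-th factor, so that
$R^s_{ij}=(s_i^{(j)})^{-1}R_{ij}s_j^{(i)}$. All the $s_i^{(j)}$ commute, and
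$s_i^{(j)}s_i^{(k)}$ commutes with $R_{jk}$. Moving these factors outwards, we
find that each side of (\ref{YBE}) for $R^s$ is the same side for $R$, multiplied
by $(s_1^{(2)}s_1^{(3)}s_2^{(3)})^{-1}$ on the left and by
$s_2^{(1)}s_3^{(1)}s_3^{(2)}$ on the right.
\end{proof}

\section{Birational and quadrirational maps}\label{s:4rat}

\begin{theorem}\label{Th 4rat}
A birational Yang--Baxter map with $u_x\not\equiv0$ and $v_y\not\equiv0$ is
quadrirational.
\end{theorem}
\begin{proof}
By the mirror symmetry it is enough to exclude $n=\deg_xu\ge2$. Since
$v_y\not\equiv0$, the fields $y$ and $z_2$ are independent functions of $(y,z)$.

{\it Step 1: $U_{\l\mu}(y)=M_{\l\mu}(y)\circ h_\l$ with $M$ M\"obius and
$\deg h_\l=n$.} Fix $\l_1$ and write $U_\pi=U_{\l_1\mu}(y)$ for $\pi=(\mu,y)$. By
(\ref{E0}), for a generic pair $\pi,\pi'$ there is a rational function $\Phi(x)$
of degree $N=n^2$ which factors both through $U_\pi$ and through $U_{\pi'}$. Fix
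a generic $\pi$ and two points $x^0\ne x^1$ of a generic fibre of $U_\pi$. For
$\pi'$ close to $\pi$ there is a holomorphic map $\sigma_{\pi'}$ from a fixed
disc around $x^0$ to a neighbourhood of $x^1$, depending continuously on $\pi'$,
with $U_{\pi'}\circ\sigma_{\pi'}=U_{\pi'}$.

Put $\varphi=\sigma_\pi^{-1}\circ\sigma_{\pi'}$. Then $\Phi\circ\varphi=\Phi$,
and $\varphi$ is $C^1$-close to the identity on a smaller disc. If
$\varphi(x)\ne x$ for some $x$ near $x^0$, then the ratios of the differences
$\varphi^{k+1}(x)-\varphi^k(x)$, $0\le k<N$, are close to $1$. So
$x,\varphi(x),\ldots,\varphi^N(x)$ are $N+1$ distinct points in one fibre of
$\Phi$, which is impossible. Hence $\sigma_{\pi'}=\sigma_\pi$ for every choice of
$x^1$. Thus $U_{\pi'}$ and $U_\pi$ have the same fibres and differ by a M\"obius
transformation. This holds for a Zariski dense set of $\pi'$, hence for generic
$\pi'$.

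{\it Step 2: $u=k_{\l\mu}(y)x^\nu$ with $\nu=\pm n$.} The transformation $M$
depends on $y$, since otherwise $n=1$. With $h=h_{\l_1}$, Eq.~(\ref{E0}) reads
\[
 M_{13}(z)\circ h\circ M_{12}(y)=M_{12}(y_3)\circ h\circ M_{13}(z_2).
\]
Compare the critical points of the two sides. The preimage of the critical set of
$h_\l$ under $M_{\l\mu}(y)$ is seen to be independent of $\mu$ and $y$. As $M$
varies, $h_\l$ has only two critical points, and after a conjugation we may take
$h_\l=x^n$. Then $u=k_{\l\mu}(y)\,g_\l[x^n]$ with $g_\l\in\PGL$ and $k$
nonconstant in $y$. Now (\ref{E0}) says that, for all $\eta$,
\[
 k_{13}(z)\,g_1[k_{12}(y)^n\eta]=k_{12}(y_3)\,g_1[k_{13}(z_2)^n\eta].
\]
So $g_1$ conjugates a nontrivial scaling into a scaling, and therefore preserves
$\{0,\infty\}$. This proves the claim, and (\ref{E0}) becomes
\begin{equation}\label{mult}
 k_{13}(z)\,k_{12}(y)^\nu=k_{12}(y_3)\,k_{13}(z_2)^\nu,\qquad
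 y_3=k_{23}(z)y^\nu .
\end{equation}

{\it Step 3: $k$ is a monomial in $y$.} Suppose that $k_{12}$ has a zero or a
pole of order $e\ge1$ at $\zeta\ne0,\infty$. On a component of the curve
$k_{23}(z)y^\nu=\zeta$ both $y$ and $z$ are nonconstant, and $y_3-\zeta$ vanishes
simply there. The orders of the two sides of (\ref{mult}) along this component
show that $n$ divides $e$.

On the other hand, $z_2$ is a coordinate on a generic curve $y_3={\rm const}$, so
that $k_{13}(z_2)^\nu$ has degree $n\deg k$ on it. This curve meets $y=\zeta$ in
$\deg k$ points with generic values of $z$. By (\ref{mult}), all of them are
zeros, or all are poles, of $k_{13}(z_2)^\nu$ of order at least $ne$. Hence
$e=1$, a contradiction.

Thus $k=\k_{\l\mu}y^j$ with $j\ne0$, and (\ref{mult}) gives
$z_2^{j\nu}={\rm const}\cdot z^{j-j^2}$. So $v$ depends on $y$ alone, which
forces $n=1$.
\end{proof}

\section{Singularities and 3D consistency}\label{s:sing}

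The following lemma extracts from (\ref{E1}) the information on singularities
that we need.

\begin{lemma}\label{lemma factor}
Let $A,B,A',B',N$ be nondegenerate matrices of binary forms of the same degree
$\d\ge1$, each with coprime entries. Let $(y,z)\mapsto(y_3,z_2)$ be a
quadrirational map with $y_3=N(z)[y]$, and suppose that in $\PGL$
\begin{equation}\label{AB}
 A(z)B(y)=B'(y_3)A'(z_2).
\end{equation}
For generic $c$ put $y(z)=N(z)^{-1}[c]$. Then the matrix $A(z)B(y(z))$ is
divisible by a form $\rho(z)$ of degree $\d^2$, and $\rho$ divides $\det A(z)$.
In particular, $\d\le2$.
\end{lemma}
\begin{proof}
On the curve $y_3=c$ the field $z_2$ is a M\"obius function of $z$, while $y(z)$
has degree $\d$. So the right-hand side of (\ref{AB}) is a matrix of degree $\d$
with coprime entries, and the left-hand side has degree $\d+\d^2$. This gives
$\rho$. Multiplying by the adjugate of $A(z)$, we see that $\rho$ divides
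$\det A(z)\cdot B(y(z))$, and the entries of $B(y(z))$ are coprime.
\end{proof}

We recall the singularity data of \cite[Sections 5--7]{ABS}, in a language that
covers the five types at once. A divisor of degree four on $\CP^1$, viewed as a
scheme, is isomorphic to one of the schemes $Z=Z_\cT$ of Table~\ref{tab:Z}. For
two embeddings of $Z$ into $\CP^1$, write $j\sim j'$ if they differ by a M\"obius
transformation. Normalizing the points and the leading coefficients, one sees
that every embedding satisfies $j\sim j_\a$ for exactly one $\a$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|l|}
\hline
 \cT & \text{multiplicities} & \text{embedding } j_\a\\
\hline
 \I   & 1,1,1,1 & x=\infty;\quad x=1;\quad x=0;\quad x=\a\\
 \II  & 1,1,2   & x=0;\quad x=1;\quad 1/x=\a\ep\\
 \III & 2,2     & x=\ep;\quad 1/x=\a\ep\\
 \IV  & 1,3     & x=0;\quad 1/x=\ep-\a\ep^2\\
 \V   & 4       & 1/x=\ep+\a\ep^3\\
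\hline
\end{array}
\]
\caption{The schemes $Z_\cT$. A point of multiplicity $k$ has the ring
$\Complex[\ep]/(\ep^k)$.}\label{tab:Z}
\end{table}

On the scheme $\det M(y)=0$ the matrix $M$ has rank one. Its kernel and its image
therefore define morphisms from this scheme to the lines of $x$ and of $u$. For
$F_\cT(\a,\b)$ the matrix $M$ is traceless, so the two morphisms coincide. One
reads off from the formulas that the scheme is $j_\b(Z)$ and the morphism is
$j_\a j_\b^{-1}$. For example, for $F_\V$ and $\eta=1/y$,
\[
 M=\begin{pmatrix}\eta&(\a-\b)\eta^2-1\\ \eta^2&-\eta\end{pmatrix},\qquad
 \det M=(\b-\a)\eta^4,
\]
and the kernel is $1/x=\eta+(\a-\b)\eta^3$ modulo $\eta^4$. The map
$F_\cT(\a,\b)$ coincides with its inverse and with its companions
$(u,y)\mapsto(x,v)$ and $(x,v)\mapsto(u,y)$. It is also invariant under
$x\leftrightarrow y$, $u\leftrightarrow v$, $\a\leftrightarrow\b$.

Since every map of subclass [2:2] is obtained from some $F_\cT$ by four M\"obius
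transformations, it has {\itbf singularity data}. These are four embeddings
$(j_x,j_y,j_u,j_v)$ of one scheme $Z$, defined up to a common automorphism of
$Z$, with the following properties.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(S1)] $j_u\sim j_x$ and $j_v\sim j_y$, but $j_x\not\sim j_y$.
\item[(S2)] The scheme $\det M=0$ is $j_y(Z)$, and on it the kernel and the image
of $M$ are given by $j_x$ and $j_u$. The analogous statement holds for $L$, and
also for the inverse and companion maps, with the same four embeddings.
\item[(S3)] The data determine the map \cite[Theorem 18]{ABS}.
\end{itemize}

Six maps on the faces of the cube are {\itbf 3D consistent} if the two chains
(\ref{chains}), each arrow now being the map of its own face, give the same
result.

\begin{definition}\label{def match}
The singularities of six maps of subclass [2:2] {\itbf match} if one can attach
to each of the twelve edges an embedding of one and the same scheme $Z$, so that
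the four embeddings around each face are the singularity data of its map.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{Th cube}]
Matching implies consistency by \cite[Theorem 19]{ABS}. Conversely, let the cube
be consistent. Each face provides a divisor on the line of each of its edges,
together with isomorphisms between these four divisors. We claim that at every
vertex the two divisors on each of the three edges coincide, and the three
isomorphisms form a commutative triangle. This suffices. Indeed, the schemes of
adjacent faces are then identified through their common edge, with trivial
monodromy around each vertex, and the surface of the cube is simply connected.

Consistency means that the twelve fields are elements of $\Complex(x,y,z)$
satisfying the relations of all faces. Any two adjacent edges of a face generate
the same subfield as all four. Hence the edges of any shortest path between
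opposite vertices generate $\Complex(x,y,z)$, and consistency is invariant under
the symmetries of the cube. By (S2), it is therefore enough to consider the
vertex with the edges $x_2,y,z$. Write
\[
 x_2=B(y)[x],\qquad x_{23}=A(z)[x_2],\qquad y_3=N(z)[y].
\]
The two expressions for $x_{23}$ give a relation (\ref{AB}) with $\d=2$. By
Lemma~\ref{lemma factor}, $A(z)B(y(z))$ vanishes on the whole scheme
$D_A=\{\det A=0\}$. On $D_A$ the matrix $A$ has rank one, and $B(y(z))$ has no
zeros. Hence $B(y(z))$ has rank one there, and its image is the kernel of $A$. In
other words, $y(z)$ restricts to a morphism $\theta:D_A\to D_B$, where
$D_B=\{\det B=0\}$, and
\begin{equation}\label{triangle}
 ({\rm im}\,B)\circ\theta=\ker A .
\end{equation}
By (S2), $\ker A$ and ${\rm im}\,B$ are embeddings of schemes of length four. So
they have the same image, and $\theta$ is an isomorphism which does not depend on
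$c$.

Now $y(z)$ is the point ${\rm adj}\,N(z)\,c$. Two such points, for $c\ne c'$,
agree on $D_A$. Their determinant is a nonzero multiple of $\det N(z)$, so that
$\det N=0$ on $D_A$. Thus $D_A$ is the scheme $\det N=0$, and $\theta=\ker N$.
Together with (\ref{triangle}), this is the claim.
\end{proof}

\section{Subclass [2:2]}\label{s:22}

\begin{lemma}\label{lemma group}
The automorphisms $s$ of $Z_\cT$ with $j_\a s\sim j_\a$ for infinitely many $\a$
form the group $G$ of Table~\ref{tab:seeds}, where $s$ acts on the line with
parameter $\a$ by the M\"obius transformation extending $j_\a sj_\a^{-1}$. This
action commutes with $F_\cT$.
\end{lemma}
\begin{proof}
We have $j_\a s\sim j_{\a'}$, where $\a'$ is as follows.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[\I:] The group $S_4$ acts on the cross-ratio $\a$, and the kernel is the
Klein group.
\item[\II:] The rescaling $\ep\mapsto t\ep$ gives $\a'=t\a$, or $\a'=-t\a$ if the
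simple points are exchanged.
\item[\III:] Rescalings of the two double points by $t,t'$, with or without an
exchange, give $\a'=tt'\a$.
\item[\IV:] The substitution $1/\ep\mapsto a/\ep+b$ gives $\a'=(\a+b)/a$.
\item[\V:] The substitution $1/\ep\mapsto a/\ep+b+c\ep$ gives $\a'=\a/a^2-c/a$.
\end{itemize}
In each case $\a\mapsto\a'$ is a M\"obius transformation, so it is the identity
if it has infinitely many fixed points. Solving $\a'\equiv\a$ gives the groups of
Table~\ref{tab:seeds}. Conjugating $F_\cT$ by such an $s$ changes its data by a
common automorphism of $Z$, so it leaves $F_\cT$ unchanged by (S3).
\end{proof}

\begin{proposition}\label{prop 22}
A Yang--Baxter map of subclass [2:2] is equivalent to a twist of one of the maps
$F_\cT(\a_\l,\a_\mu)$.
\end{proposition}
\begin{proof}
Apply Theorem~\ref{Th cube} to (\ref{chains}). The edge $x$ is the first argument
of both $R_{12}$ and $R_{13}$. So the divisor $j_x(Z)$ of $R(\l,\mu)$ depends on
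$\l$ only; call it $D_\l$. The edges $x_2$, $y$ and $y_1$ show in the same way
that $j_u(Z)=D_\l$ and $j_y(Z)=j_v(Z)=D_\mu$. Put
\[
 \theta=j_yj_u^{-1}:D_\l\to D_\mu,\qquad
 \sigma=j_uj_x^{-1}\in{\rm Aut}\,D_\l,\qquad
 \tau=j_vj_y^{-1}\in{\rm Aut}\,D_\mu .
\]
At the vertex $(x_{23},y_3,z)$ we get $\theta_{13}=\theta_{23}\theta_{12}$. So
all the $D_\l$ can be identified with one scheme $Z$ in such a way that
$\theta=\id$. After a conjugation this identification is $j_{\a_\l}$ for some
function $\a$. The vertices $(x_2,y,z)$, $(x_3,y_3,z_2)$ and $(x,y,z_2)$ now give,
respectively,
\[
 \sigma_{13}=\sigma_{23},\qquad \tau_{23}\sigma_{12}=\id,\qquad
 \tau_{23}\sigma_{23}\sigma_{12}=\sigma_{13}.
\]
Hence $\sigma_{\l\mu}=s_\mu$ and $\tau_{\l\mu}=s_\l^{-1}$, and the $s_\l$
commute. The data of $R(\l,\mu)$ are therefore
\[
 (j_x,j_y,j_u,j_v)=
 (j_{\a_\l}s_\mu^{-1},\ j_{\a_\mu},\ j_{\a_\l},\ j_{\a_\mu}s_\l^{-1}).
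\]
By (S1), the function $\a$ is nonconstant and
$j_{\a_\l}s_\mu^{-1}\sim j_{\a_\l}$ for generic $\l$. So $s_\mu\in G$ by
Lemma~\ref{lemma group}. The twist $F_\cT^s$ has the same data as $R$, and (S3)
completes the proof.
\end{proof}

\paragraph{Remark.} Since $\Lambda$ is irreducible and the $s_\l$ commute, $s$ is
either constant or takes its values in the identity component of $G$. Constant
involutions give the $H$-list of \cite{PSTV}. The only other twists are those of
$F_\III$ by $s_\l[x]=t_\l x$ and of $F_\V$ by $s_\l[x]=x+t_\l$. After a
conjugation and a change of parameters, they are the commutative versions of the
maps ${}^e{\cal F}_\III$ and ${}^e{\cal F}_\V$ of \cite{KKN}.

\section{Subclasses [1:1] and [1:2]}\label{s:11}

Consider a line in the projective space of $2\times2$ matrices which contains
invertible matrices. Let $S$ and $S'$ be the sets of kernels and of images of its
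singular members. There are two possibilities. If $S$ has two points, the
invertible members are all the M\"obius transformations inducing a certain
bijection $S\to S'$. In coordinates where $S=S'=\{0,\infty\}$, they are
$x\mapsto kx^\ep$ with a fixed $\ep=\pm1$ and arbitrary $k\ne0$. If $S$ is a
single point, then in coordinates where $S=S'=\{\infty\}$ they are
$x\mapsto ax+k$ with $a$ fixed and $k$ arbitrary. We call a map {\it affine} if
$u$ and $v$ are polynomials of degree one in $(x,y)$.

\begin{proposition}\label{prop 11}
A quadrirational Yang--Baxter map with $\d=1$ and $\d'\ge1$ is equivalent to
(\ref{K}), to (\ref{K0}) or to an affine map. In particular, $\d'=1$.
\end{proposition}
\begin{proof}
The matrix $M_{\l\mu}(y)$ parametrizes a line, with sets $S_{\l\mu}$ and
$S'_{\l\mu}$. By Lemma~\ref{lemma factor}, a singular member of $M_{13}$
annihilates a singular member of $M_{12}$. So $S'_{12}$ and $S_{13}$ have a
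common point $q$.

{\it Case 1: $S'_{12}\ne S_{13}$.} Both sets then have two points. The
transformations fixing one of these sets pointwise form a torus. The two tori are
distinct and lie in the stabilizer of $q$, so their multiplication map is
injective with dense image in this stabilizer. Hence the product
$M_{13}(z)M_{12}(y)$ determines its factors, and such products are dense among
the M\"obius transformations sending $p=M_{12}(y)^{-1}[q]$ to $p'=M_{13}(z)[q]$.
The same holds for the right-hand side of (\ref{E1}), with $\l_2$ and $\l_3$
exchanged. Therefore $p\in S_{12}\cap S_{13}$ and $p'\in S'_{12}\cap S'_{13}$.

If neither $S_{\l\mu}$ nor $S'_{\l\mu}$ depended on $\mu$, the lines $M_{12}$ and
$M_{13}$ would coincide. Uniqueness of the factors would give
$M_{12}(y_3)=M_{13}(z)$, although $y_3$ depends on $y$. If $S_{\l\mu}$ depends on
$\mu$, then exactly one of its points, namely $p$, does not. The point
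$q\in S_{13}$ lies in $S'_{12}$, so it is independent of $\l_3$, and $q=p$.
Similarly, $q=p'$ if $S'_{\l\mu}$ depends on $\mu$. In either case $M_{\l\mu}(y)$
fixes a point depending on $\l$ only. Placing it at infinity, we get
\[
 u=c'_{\l\mu}+k_{\l\mu}(y)(x-c_{\l\mu}),
\]
where $k$ is M\"obius in $y$ and $c'_{13}\ne c_{12}$. Eq.~(\ref{E1}) consists of
$k_{13}(z)k_{12}(y)=k_{12}(y_3)k_{13}(z_2)$ and
\begin{equation}\label{star}
 (c'_{13}-c_{12})k_{12}(y_3)=c'_{13}-c'_{12}
 +k_{13}(z)\bigl(c'_{12}-c_{13}+(c_{13}-c_{12})k_{12}(y)\bigr).
\end{equation}
As $y_3$ depends on $y$, we have $c_{13}\ne c_{12}$, so $c_{\l\mu}$ depends on
$\mu$. By (\ref{star}), the pole of $k_{12}$ is fixed by all $M_{23}(z)$, and so
it lies in $S_{23}=\{\infty,c_{23}\}$. Being independent of $\l_3$, it is
$\infty$. The coefficient of $y$ in (\ref{star}) now shows that $k_{23}(z)$ is
proportional to $k_{13}(z)$. So the zero of $k_{\l\mu}$ depends on $\mu$ only,
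and we translate it to $0$. Then $k_{\l\mu}(y)=\k_{\l\mu}y$ and $uv=xy$.
Eq.~(\ref{star}) becomes equivalent to
\begin{equation}\label{three}
 c_{23}=\psi_{12}(c_{13}),\quad c'_{23}=\psi_{12}(c'_{13}),\quad
 \frac{\k_{23}}{\k_{13}}=\frac{c_{13}-c_{12}}{c'_{13}-c_{12}}\,,
\end{equation}
where
\[
 \psi_{\l\mu}(w)=\frac{w-c'_{\l\mu}}{\k_{\l\mu}(w-c_{\l\mu})}\,.
\]
The function $\psi_{12}$ is nonconstant, because $c_{23}$ depends on $\l_3$. Both
$\psi_{23}\psi_{12}$ and $\psi_{13}$ send $c_{14}$ to $c_{34}$ for generic
$\l_4$, so they are equal. Hence $\psi_{\l\mu}=\xi_\mu\xi_\l^{-1}$ with
$\xi_\l\in\PGL$. After rescaling the fields we may take
$\xi_\l(w)=(w-q_\l)/(w-p_\l)$ for some functions $p,q$ on $\Lambda$. The pole,
the zero and the value at infinity of $\psi_{\l\mu}$ give
\begin{equation}\label{ccK}
 c_{\l\mu}=\frac{p_\mu-q_\l}{p_\mu-p_\l}\,,\qquad
 c'_{\l\mu}=\frac{q_\mu-q_\l}{q_\mu-p_\l}\,,\qquad
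 \k_{\l\mu}=\frac{p_\l-p_\mu}{p_\l-q_\mu}\,.
\end{equation}
This is the map (\ref{K}).

{\it Case 2: $S'_{12}=S_{13}=\{0,\infty\}$.} If $S'_{12}=S_{13}$, then
$S_{\l\mu}=S'_{\l\mu}$ depends on $\l$ only and can be normalized by a
conjugation. In the present case $u=k_{\l\mu}(y)x^\ep$ with $k$ M\"obius, and
(\ref{E1}) reads
\begin{equation}\label{torus}
 k_{13}(z_2)^\ep=\frac{k_{13}(z)\,k_{12}(y)^\ep}{k_{12}(y_3)}\,,\qquad
 y_3=k_{23}(z)y^\ep .
\end{equation}
The right-hand side must have degree one in $z$. If the zero and the pole of $k$
both lie outside $\{0,\infty\}$, it has degree two, since the zero and the pole
of the denominator move with $y$. If both lie in $\{0,\infty\}$, it does not
depend on $y$, contrary to $\d'\ge1$. So, after inverting all fields if
necessary, $k_{\l\mu}(y)=(\k_{\l\mu}(y-\zeta_{\l\mu}))^{\pm1}$ with $\zeta\ne0$.
The exponent $-1$ again gives degree two, with poles at $z=\zeta_{13}$ and
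$z=\zeta_{23}$. So the exponent is $+1$.

By (\ref{torus}), $y=\zeta_{12}$ implies $z_2=\zeta_{13}$ for generic $z$. Thus
$\zeta_{12}$ is a root of $\det L_{23}$, and it does not depend on $\l_1$.
Rescaling the fields, we make $\zeta=1$.

If $\ep=-1$, then (\ref{torus}) gives
\[
 z_2=1+\frac{\k_{12}^2}{\k_{13}^2}\,(y-1)
 \Bigl(\frac{\k_{23}}{y}-\frac1{z-1}\Bigr).
\]
So $L(y)[1]=\infty$, while $L(y)[\infty]$ is nonconstant in $y$. Applying
(\ref{E3}) to $z=1$, we get $L_{13}(x)[\infty]=L_{23}(y_1)[\infty]$. Then $y_1$
does not depend on $y$, which is impossible.

If $\ep=1$, then (\ref{torus}) says that $(u-1)(v-1)=(x-1)(y-1)$. Replace each
field $x$ by $1-x$, and $\k$ by $-\k$. The map becomes
\begin{equation}\label{K0lin}
 u-1=\k_{\l\mu}y(x-1),\qquad uv=xy,\qquad
 \frac1v-\k_{\l\mu}=\frac1x\Bigl(\frac1y-\k_{\l\mu}\Bigr).
\end{equation}
In the coordinate $1/z$, the two sides of (\ref{E3}) differ by
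\[
 (\k_{13}-\k_{23})\Bigl(1-\frac1x-\frac1{y_1}+\frac1{xy}\Bigr)
 =(\k_{13}-\k_{23})(1-\k_{12})\Bigl(1-\frac1x\Bigr).
\]
Whichever constant factor vanishes, $\k_{\l\mu}$ depends on $\mu$ only. This is
(\ref{K0}).

{\it Case 3: $S'_{12}=S_{13}=\{\infty\}$.} Here $u=a_{\l\mu}x+k_{\l\mu}(y)$ with
$k$ M\"obius, and (\ref{E1}) reads
\begin{equation}\label{unip}
 a_{12}k_{13}(z_2)=a_{13}k_{12}(y)+k_{13}(z)-k_{12}\bigl(a_{23}y+k_{23}(z)\bigr).
\end{equation}
If $k$ had a finite pole, the right-hand side would have two poles in $z$, one
fixed and one moving with $y$. So $u$ is affine, and by (\ref{unip}) so is $v$.
\end{proof}

\begin{lemma}\label{lemma K}
The maps (\ref{K}) and (\ref{K0}) satisfy (\ref{YBE}).
\end{lemma}
\begin{proof}
Both maps preserve $xy$, so it is enough to check (\ref{E1}) and (\ref{E3}). For
(\ref{K0}) they are evident from (\ref{K0lin}) with $\k_{\l\mu}=\k_\mu$.

For (\ref{K}) we may assume that $p_i,q_i$ are generic, by continuity. The first
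two equations (\ref{three}) follow from $\psi_{\l\mu}=\xi_\mu\xi_\l^{-1}$,
$c_{\l\mu}=\xi_\l(p_\mu)$ and $c'_{\l\mu}=\xi_\l(q_\mu)$. By (\ref{ccK}), both
sides of the third one are equal to
\[
 \frac{(p_2-p_3)(p_1-q_3)}{(p_1-p_3)(p_2-q_3)}\,.
\]
This proves (\ref{E1}). After inverting all fields, the mirror image of (\ref{K})
is (\ref{K}) with $p\leftrightarrow q$. This proves (\ref{E3}).
\end{proof}

\section{Triangular and non-quadrirational maps}\label{s:deg}

\begin{proposition}\label{prop tri}
A quadrirational Yang--Baxter map with $\d\ge1$ and $\d'=0$ is equivalent to a
twist of $C^\pm$ or to an affine map.
\end{proposition}
\begin{proof}
Here $v=g_{\l\mu}[y]$. The second and the third components of (\ref{YBE}) are
\begin{equation}\label{E23}
 g_{12}M_{23}(z)=M_{23}(g_{13}[z])\,g_{12},\qquad g_{13}g_{23}=g_{23}g_{13}.
\end{equation}
Let $\Sigma_{\l\mu}$ be the set of roots of $\det M_{\l\mu}$. In (\ref{E1}) the
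field $z_2$ does not depend on $y$, so every $M_{23}(z)$ preserves $\Sigma_{12}$.
Hence $\Sigma$ has one or two points.

Suppose that $\Sigma$ is one point. Then $\Sigma_{12}$ is the only point fixed by
all $M_{23}(z)$, since a nonconstant family of transformations with two common
fixed points degenerates at two or more values of $z$. So $\Sigma_{12}$ depends
on $\l_2$ only, and we place it at infinity. Then $u=a_{\l\mu}x+k_{\l\mu}(y)$
with $k$ a nonconstant polynomial. Applying $\partial_y\partial_z$ to
(\ref{unip}) gives $k''=0$, and the map is affine.

Suppose that $\Sigma$ has two points. Then $\Sigma_{12}$ is the set of fixed
points of $M_{23}(z)^{-1}M_{23}(z')$. Again it depends on $\l_2$ only, and we
make it $\{0,\infty\}$. Thus $u=\k_{\l\mu}y^jx^\ep$ with $j\ne0$ and $\ep=\pm1$.
Eq.~(\ref{E1}) gives $z_2={\rm const}\cdot z^{\ep(1-j)}$. So $j=2$ and
$v=\g_{\l\mu}y^{-\ep}$.

If $\ep=1$, the second equation (\ref{E23}) gives $\g_{13}^2=\g_{23}^2$. So $\g$
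depends on $\mu$ only and can be scaled to $1$. The first one then gives
$\k=\pm1$, and the map is the twist of $C^\pm$ by $s[x]=1/x$.

If $\ep=-1$, the first equation (\ref{E23}) gives $\g_{12}^2=\g_{13}^2$, so that
$\g_{\l\mu}=\g_\l$. Eq.~(\ref{E1}) becomes $\k_{13}\g_2=\pm\k_{12}\k_{23}$. Thus
$\pm\k_{\l\mu}/\g_\mu$ is a cocycle, and a rescaling of the fields makes it equal
to $1$. The map is $(\pm\g_\mu y^2/x,\ \g_\l y)$, the twist of $C^\pm$ by
$s_\l[x]=x/\g_\l$.
\end{proof}

\begin{proposition}\label{prop deg}
A birational Yang--Baxter map with $u_x\equiv0$ is equivalent to a twist of
$\Pi$, to (\ref{K}) with $p\equiv0$, or to an affine map with $v_y\not\equiv0$.
\end{proposition}
\begin{proof}
We have $u=\phi_{\l\mu}[y]$ and $v=H_{\l\mu}(y)[x]$ with M\"obius transformations
$\phi$ and $H$. The first component of (\ref{YBE}) says that $\phi$ is a cocycle,
so we may assume that $u=y$. The other two components are
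\begin{align}
\label{D1} H_{13}(z)&=H_{12}(z)H_{23}(z),\\
\label{D2} H_{13}(z_2)&=H_{23}(z_1)H_{12}(y),\qquad
 z_1=H_{13}(z)[y],\quad z_2=H_{23}(z)[y].
\end{align}
Let $m$ be the degree of $H$ in $y$. If $m=0$, then $H_{\l\mu}=s_\l^{-1}s_\mu$ by
(\ref{D1}). We may take $s=\id$ at a generic point of $\Lambda$. Choosing this
point as $\l_1$ in (\ref{D2}), we see that the $s_\l$ commute. So the map is a
twist of $\Pi$.

Let $m\ge1$, and let $\Gamma_{\l\mu}$ be the closure in $\PGL$ of the curve
$H_{\l\mu}(y)$. Varying $z$ in (\ref{D2}), we get
$\Gamma_{23}H_{12}(y)=\Gamma_{13}$ for generic $y$. So all the elements
$H_{12}(y)H_{12}(y')^{-1}$ stabilize $\Gamma_{23}$ on the right. The identity
component $T$ of this stabilizer is therefore one-dimensional, and $\Gamma_{23}$
and $\Gamma_{12}$ are a left and a right coset of $T$. Hence each $\Gamma$ lies on
a line as in Sect.~\ref{s:11}, and $S'_{12}=S_{23}$ is the set of fixed points of
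$T$. We can thus write $S_{\l\mu}=S_\l$ and $S'_{\l\mu}=S_\mu$.

The two sides of (\ref{D1}) have degrees $m$ and $2m$, so the product on the
right vanishes for some $z$. This gives $S_1\cap S_3\ne\emptyset$. Hence $S_\l$
contains a point independent of $\l$, which we place at infinity.

{\it Case 1: $S_\l=\{\infty\}$.} Then $v=a_{\l\mu}x+k_{\l\mu}(y)$, and (\ref{D2})
gives
\[
 a_{23}k_{12}(y)+k_{23}\bigl(a_{13}y+k_{13}(z)\bigr)
 =k_{13}\bigl(a_{23}y+k_{23}(z)\bigr).
\]
Taking $z$ generic, we see that $k_{12}$ has no finite poles. So $k$ is a
polynomial of degree $m$; let $\k$ be its leading coefficient. If $m\ge2$, the
coefficients of $z^{m^2}$ and of $y^{m-1}z^m$ give
$\k_{13}^{m-1}=\k_{23}^{m-1}$ and $a_{13}^{m-1}=a_{23}^{m-1}$. So $\k_{\l\mu}$
and $a_{\l\mu}$ depend on $\mu$ only. But (\ref{D1}) gives
$a_{13}=a_{12}a_{23}$ and $\k_{13}=a_{12}\k_{23}+\k_{12}$, whence $a=1$ and
$\k=0$, a contradiction. Hence $m=1$, and the map is affine.

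{\it Case 2: $S_\l=\{\infty,q_\l\}$.} By (\ref{D2}), the bijections
$S_\l\to S_\mu$ induced by $H$ are compatible with composition, so they fix
$\infty$. Thus $v=q_\mu+k_{\l\mu}(y)(x-q_\l)$, and (\ref{D2}) gives
$k_{12}(y)=k_{13}(z_2)/k_{23}(z_1)$. For $y\notin\{\infty,q_1,q_2\}$ both $z_1$
and $z_2$ are nonconstant in $z$. So the zeros and poles of $k_{12}$ lie in
$\{\infty,q_1,q_2\}$. Eq.~(\ref{D1}) reads
\[
 k_{13}=k_{12}k_{23},\qquad (k_{12}-1)(q_3-q_1)=(k_{13}-1)(q_2-q_1).
\]
If $q$ were constant, $k$ would be a multiple of $(y-q)^j$, and the first
equation would give $j=0$, contrary to $m\ge1$. So $q$ is nonconstant. The second
equation gives $k_{12}(y)=1+(q_2-q_1)\chi_1(y)$, where $\chi_1$ is nonconstant in
$y$ and independent of $\l_2$. For generic $\l_2$, a zero of $k_{12}$ can only be
$y=q_2$. Hence $\chi_1(y)=1/(q_1-y)$ and $k_{12}(y)=(y-q_2)/(y-q_1)$.

After the translations moving $q_\l$ to $0$, the map is $u=y+q_\mu-q_\l$,
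$v=xy/u$. Multiplying each field by $-1/q_\l$, with its own $\l$, we get
(\ref{K}) with $p\equiv0$ and with $-1/q$ in place of $q$.
\end{proof}

\section{Completion of the classification}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{Th main}]
We pass to the mirror image whenever convenient. If $u_x\equiv0$ or
$v_y\equiv0$, Proposition~\ref{prop deg} applies. Otherwise the map is
quadrirational by Theorem~\ref{Th 4rat}. If $\d=\d'=0$, the three components of
(\ref{YBE}) are exactly the commutation relations stated for (\ref{Dec}). If just
one of $\d,\d'$ vanishes, Proposition~\ref{prop tri} applies. In the remaining
cases $1\le\d,\d'\le2$ by Lemma~\ref{lemma factor}, and Proposition~\ref{prop 11}
or Proposition~\ref{prop 22} applies. Each of the affine maps met on the way, or
its mirror image, is covered by Proposition~\ref{prop aff}.

Conversely, the maps $F_\cT$ satisfy (\ref{YBE}) by \cite{ABS} and commute with
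$G$ by Lemma~\ref{lemma group}. The maps $Q$, $C^\pm$ and $\Pi$ plainly commute
with their groups. For $\Pi$, Eq.~(\ref{YBE}) is trivial. For $Q$ and $C^\pm$, it
says that the diagonal action of $U(z)$ commutes with the map, and this is true
because $U(z)\in G$. Now use Lemmas~\ref{lemma twist} and \ref{lemma K} and
Proposition~\ref{prop aff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th const}]
Let $\Lambda$ be a point. The maps $F_\cT$ do not occur, since $\a$ must be
nonconstant. The maps (\ref{K}), (\ref{A}) and the twists of $\Pi$ become the
flip. The substitution $x\mapsto1/(\k x)$ turns (\ref{K0}) into its mirror image.
Up to conjugation in $G$, the element $s$ is $x/d$ or $x-1$ for $Q$, and $x/\g$
or $1/x$ for $C^\pm$. This gives the list.

A conjugation preserves the degrees $\d,\d'$, the set $\Sigma$ of roots of
$\det M$, and the set $S$ of the corresponding kernels. For (\ref{K0}) we have
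$\Sigma=\{0,\infty\}$ and $S=\{1,\infty\}$, so the conjugation is trivial. For
the affine maps $\Sigma=\{\infty\}$. The conjugation is then affine, and it
preserves the linear part and the property $v\equiv y$. For the monomial maps it
preserves $\{0,\infty\}$, and its only effect on the list is $\g\mapsto1/\g$.
\end{proof}

\section{Concluding remarks}\label{s:concl}

Theorem~\ref{Th main} concerns the case where the three maps in (\ref{YBE})
belong to one irreducible algebraic family. Some such restriction is needed,
since any birational map $R_{12}$ solves (\ref{YBE}) together with
$R_{13}=R_{23}=\id$. For unrelated maps of subclass [2:2], Theorem~\ref{Th cube}
gives the full answer. We have not classified consistent cubes whose faces belong
to different subclasses. They can contain maps of subclass [1:2], as the example
in \cite[Appendix C]{ABS} shows. The corresponding problems on
$\CP^n\times\CP^n$ with $n\ge2$ are not treated here either.

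\appendix
\section{Affine maps}\label{a:aff}

\begin{proposition}\label{prop aff}
Let $u=ax+by+r$, $v=cx+dy+r'$ be a birational Yang--Baxter map, with coefficients
depending on $(\l,\mu)$, and with $ab\not\equiv0$. If $c\not\equiv0$, it is
equivalent to (\ref{A}). If $c\equiv0$, it is equivalent to a twist of $Q$.
Conversely, the maps (\ref{A}) satisfy (\ref{YBE}).
\end{proposition}
\begin{proof}
The linear part of (\ref{YBE}) consists of seven equations (cf.\ \cite{BIKP}):
\begin{gather}
\label{La}
\begin{aligned}
 b_{13}(1-a_{12}d_{23})&=b_{12}b_{23},&\quad
 b_{12}(a_{13}-a_{23})&=a_{12}b_{13}c_{23},\\
 b_{12}b_{23}c_{13}&=c_{12}c_{23}b_{13},&
 b_{23}(d_{13}-d_{12})&=c_{12}b_{13}d_{23},
\end{aligned}\\
\label{Lb}
\begin{gathered}
 c_{13}(1-a_{12}d_{23})=c_{12}c_{23},\qquad
 c_{12}(a_{13}-a_{23})=a_{12}c_{13}b_{23},\\
 c_{23}(d_{13}-d_{12})=b_{12}c_{13}d_{23}.
\end{gathered}
\end{gather}

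{\it Case 1: $c\not\equiv0$.} Here (\ref{Lb}) follows from (\ref{La}), by the
third equation of (\ref{La}). Put
\[
 \Omega=\frac1b\begin{pmatrix}1&a\\-d&bc-ad\end{pmatrix}.
\]
Comparing the entries $11$, $12$, $21$ and the determinants, we see that
(\ref{La}) is equivalent to $\Omega_{13}=\Omega_{12}\Omega_{23}$. (This
composition law is familiar from the free-fermion six-vertex model \cite{BBF}.)
So $\Omega_{\l\mu}=g_\l^{-1}g_\mu$, where $g_\l$ has columns $\ve_\l,\vf_\l$. The
linear part of the map is given by $(y,-v)^T=\Omega\,(u,-x)^T$. The map itself is
therefore
\[
 \vf_\mu x+\ve_\l y=\ve_\mu u+\vf_\l v+\vh_{\l\mu}
\]
for some $\vh_{\l\mu}\in\Complex^2$.

Let $\ell_\l$ be the first row of $g_\l^{-1}$, and put $\vw=\ve-\vf$. Then
$\ell_\l(\vw_\l)=1$, and
\[
 1/b=\ell_\l(\ve_\mu),\qquad a/b=\ell_\l(\vf_\mu),\qquad
 r/b=-\ell_\l(\vh_{\l\mu}).
\]
The first component of (\ref{YBE}) is
\[
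 a_{13}(b_{12}y+r_{12})+b_{13}z+r_{13}
 =a_{12}(b_{13}z_2+r_{13})+b_{12}y_3+r_{12}.
\]
After division by $b_{12}b_{13}$ it becomes
\[
 \ell_1(\vh_{23})=\ell_1(\vw_2)\ell_1(\vh_{13})-\ell_1(\vw_3)\ell_1(\vh_{12}).
\]
For functions $X,Y$ on $\Lambda$, write
$(X\wedge Y)_{\l\mu}=X_\l Y_\mu-X_\mu Y_\l$. Since $a\not\equiv0$ and
$\ell_\mu(\vf_\mu)=0$, the direction of $\ell_\l$ varies with $\l$. Fixing three
values of $\l_1$, we obtain pairwise independent covectors
$\ell^1,\ell^2,\ell^3$ and functions $\sigma^i$ such that
\[
 \ell^i(\vh)=W^i\wedge\sigma^i,\qquad W^i=\ell^i(\vw)\not\equiv0 .
\]
A translation of the fields by $t_\l$ changes $\vh$ by $\vw\wedge t$.

Suppose that $W^1,W^2$ are linearly independent over $\Complex$. A translation
makes $\ell^1(\vh)=0$. Then $W^2\wedge\sigma^2$ is proportional to
$W^3\wedge\sigma^3$, so $\sigma^2$ lies in the span of $W^2,W^3$, which is the
span of $W^1,W^2$. A further translation by a multiple of $W^1$ makes $\vh=0$. If
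$W^1,W^2$ are dependent, then $\vw_\l=\omega_\l\vw_0$ with $\vw_0$ constant.
Rescaling the fields by $\omega_\l$ makes $\vw$ constant, and then
$\vh_{\l\mu}=\vh_\mu-\vh_\l$ for some vector function $\vh_\l$. In both cases we
have (\ref{A}).

Conversely, for $\vh=0$ the map (\ref{A}) is linear and satisfies (\ref{La}) and
(\ref{Lb}). If $\ve-\vf$ is constant, take the linear map with $\ve+\ep\vh$ in
place of $\ve$, translate all fields by $1/\ep$, and let $\ep\to0$. The limit is
(\ref{A}), which therefore satisfies (\ref{YBE}).

{\it Case 2: $c\equiv0$.} Eqs.~(\ref{La}) give $a_{\l\mu}=a_\mu$ and
$d_{\l\mu}=d_\l$, and show that $b_{\l\mu}/(1-a_\mu d_\mu)$ is a cocycle. After
rescaling the fields, $b_{\l\mu}=1-a_\mu d_\mu$. The constant terms of
(\ref{YBE}) are
\begin{gather*}
 (1-a_2)r_{13}-(1-a_3)r_{12}=b_{12}r_{23}+a_2b_{13}r'_{23},\\
 (1-d_1)r_{23}=(1-a_3)r'_{12}-b_{23}r'_{13},\qquad
 (1-d_2)r'_{13}=(1-d_1)r'_{23}.
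\end{gather*}
If $d\not\equiv1$, the last equation shows that $r'_{\l\mu}/(1-d_\l)$ depends on
$\mu$ only. A translation then makes $r'=0$, and the second equation gives $r=0$.
The map is the twist of $Q$ with $\k=ad$ by $s_\l[x]=x/d_\l$.

If $d\equiv1$, the second equation gives $r'_{\l\mu}=r'_\l$. The first one says
that $(r_{\l\mu}+a_\mu r'_\mu)/(1-a_\mu)$ is an additive cocycle, and a
translation makes it vanish. Then $u=a_\mu(x-r'_\mu)+(1-a_\mu)y$ and
$v=y+r'_\l$. This is the twist of $Q$ with $\k=a$ by $s_\l[x]=x-r'_\l$.
\end{proof}

\end{document}
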